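\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}

\begin{document}

\title{Groups, Lie algebras and split extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that groups, Lie algebras over a field and restricted Lie algebras over a field are the only non-additive semi-abelian varieties which are action representable and algebraically coherent, and in which subalgebras of free algebras are free and cyclic algebras are abelian. There is a parallel characterization by the existence of normalizers.
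\end{abstract}

\subsection*{Introduction}

Whenever a property of split extensions is introduced, groups and Lie algebras head the list of examples. Both have normalizers, whose structural consequences were brought to light by Bourn and Gray \cite{BG}. Both are \emph{algebraically coherent} \cite{CGV}: a join of subobjects invariant under an action is invariant. Both are \emph{action representable} \cite{BJK}: the split extensions with a given kernel are classified by a single object, a property which Gray has closely tied to normalizers \cite{Gr,Gr2}. One would like to know whether properties of this kind can force a category to consist of groups or of Lie algebras.

We shall prove that they do, once two classical facts about free objects are added:
\begin{itemize}
\item[(NS)] every subalgebra of a free algebra is free;
\item[(C)] the free algebra on one generator is abelian.
\end{itemize}
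Namely, \emph{a non-additive, algebraically coherent, action representable semi-abelian variety satisfying} (NS) \emph{and} (C) \emph{is the variety of groups, of Lie algebras over a field, or of restricted Lie algebras over a field} (Theorem \ref{main}). Action representability may be replaced by the existence of normalizers, together with a condition on the free nilpotent algebra of class two on two generators. Nothing is assumed about the signature, and no group operation, field or linearity is given in advance. In particular we obtain a purely categorical characterization of the category $Gp$ of groups (Corollary \ref{cat}).

The closest earlier results single out Lie algebras among the varieties of vector spaces with one bilinear multiplication. Garc\'ia-Mart\'inez and Van der Linden did so by algebraic exponentiation \cite{GV} and, with Tsishyn and Vienne, by action representability \cite{GTVV}; see \cite{Ma} for algebras with several multiplications. In characteristic zero, Dotsenko and Garc\'ia-Mart\'inez did so by (NS) and a condition equivalent, in their setting, to algebraic coherence \cite{DG}; the idea of combining these two conditions is theirs. These theorems need fewer axioms than ours, but they presuppose the field and the multiplication, and so cannot reach groups. The problem of finding a non-linear counterpart is raised in \cite[Section 8]{GV}. The property (NS) alone has been classified for varieties of groups \cite{NW} and for locally finite varieties \cite{KMS}.

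The proof explains why there are just two kinds of answer. Commutators define a tensor product on the split extensions with abelian kernel. This turns the enveloping ring of the free algebra on one generator, after reduction, into the ring of functions on a connected affine algebraic group of dimension one. The multiplicative group leads to groups, and the additive group to Lie algebras.

Section 1 translates the hypotheses into properties of enveloping rings. The tensor product is constructed in Section 2 and the algebraic group in Section 3. In Section 4 we recover the operations and state the characterization.

\section{Modules and enveloping rings}

\subsection{Conventions}

Let $\V$ be a semi-abelian variety of finitary algebras; our reference for generalities is \cite{BB}. By \cite{BJ}, it has a unique constant $0$ and terms $\alpha_1,\dots,\alpha_n,\theta$ with
\[ \alpha_i(x,x)=0,\qquad \theta(\alpha_1(x,y),\dots,\alpha_n(x,y),y)=x. \]
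Writing $\alpha=(\alpha_1,\dots,\alpha_n)$, put $\sigma(x,y)=\theta(\alpha(x,0),y)$ and $d(x,y)=\theta(\alpha(x,y),0)$. Then
\[ \sigma(x,0)=\sigma(0,x)=d(x,0)=x,\qquad d(x,x)=0. \]
We write $F(X)$ for the free algebra on $X$, $P$ for $F(x)$, and $\langle w\rangle$ for the subalgebra generated by $w$. An \emph{ideal} is a kernel. The abelian algebras are the left modules over a ring $R$, and $\V$ is \emph{additive} when all its algebras are abelian. The kernel of the reflection $B\to B^{\ab}$ is denoted by $[B,B]$. A subalgebra $Z$ of $Y$ is \emph{central} when some morphism $Z\times Y\to Y$ restricts to the inclusion and to the identity; it is then an ideal. A split extension of $B$ with kernel $Z$ is written $Z\rtimes B$, and $B\flat Z$ is the kernel of $B+Z\to B$.

The variety $\V$ is \emph{algebraically coherent} when, for every split extension of $B$ generated by two split subextensions of $B$, the kernel is generated by their kernels. In particular:
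\begin{equation}\label{coh}
P\flat F(Y)\text{ is generated by the subalgebras }P\flat F(y),\ y\in Y.
\end{equation}
We use two consequences of algebraic coherence proved in \cite[Section 6]{CGV}. First, if $Z$ is an ideal of $E$, so is $[Z,Z]$. Secondly, the ``Smith is Huq'' condition holds, so that a split extension of $B$ with abelian kernel is an abelian group object over $B$.

\emph{Until Section \ref{last}, the variety $\V$ is non-additive, algebraically coherent, and satisfies} (NS) \emph{and} (C). Thus $P$ is the module $R$.

\subsection{Enveloping rings}

A \emph{$B$-module} $M$ is a split extension $M\rtimes B$ with abelian kernel. By the two facts just recalled, the $B$-modules form an abelian category, and the reflection of any $Z\rtimes B$ into it is $Z^{\ab}\rtimes B$. The kernel functor on this category is faithful and exact, preserves filtered colimits, and is represented by $(B\flat P)^{\ab}$. Hence the $B$-modules are the left modules over a ring
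\[ U(B)=(B\flat P)^{\ab}. \]
The class of $t(z)\in B\flat P\subset B+F(z)$ acts on $M$ by $m\mapsto t(m)$, computed in $M\rtimes B$. Likewise an abelian ideal $N$ of an algebra $Y$ is a $Y$-module, by means of the kernel pair of $Y\to Y/N$, and $t(n)$ is then computed in $Y$.

The ring $U(B)$ is functorial in $B$, restriction of scalars being pullback, and $U(0)=R$. So there is an augmentation $\varepsilon:U(B)\to R$ with kernel $I(B)$, and $U(B)=R\oplus I(B)$. A module is \emph{trivial} if $I(B)$ kills it; for an abelian ideal this means that it is central. The map $t\mapsto d(t,t(0))$ makes the set $B\flat P$ a natural retract of $B+P$. Therefore $U$ preserves filtered colimits and reflexive coequalizers, and so surjections. We put
\[ Q(B)=I(B)/I(B)^2,\qquad A=U(P),\qquad I=I(P),\qquad Q=Q(P). \]
For $a\in A$ and $b\in B$, we denote by $a(b)\in U(B)$ the image of $a$ under the map induced by $b:P\to B$.

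\begin{lemma}\label{prod}
We have $U(Y\rtimes B)=U(Y)U(B)$. For every ideal $N$ of an algebra $E$, we have $U(E/N)=U(E)/I(N)U(E)$.
\end{lemma}
\begin{proof}
Let $E=Y\rtimes B$ and $Z=E\flat P$. The split extension $E+P$ of $B$ is generated by $E$ and $B+P$, so its kernel $Z\rtimes Y$ is generated by $Y$ and $B\flat P$. The images of these in $U(E)\rtimes Y$ lie in the subalgebra $U(Y)U(B)\rtimes Y$, whence the first claim.

Next, $E/N$ is the coequalizer of the kernel pair $N\rtimes E\rightrightarrows E$. The difference of the two induced maps $U(N)U(E)\to U(E)$ sends $uv$ to $(u-\varepsilon(u))v$, so its image is $I(N)U(E)$.
\end{proof}

\begin{lemma}\label{pid}
The ring $R$ is a principal left ideal domain, so that projective $R$-modules are free. If $w\neq 0$ lies in a free algebra $F$, then $w:P\to F$ is injective. Moreover $I\neq 0$.
\end{lemma}
\begin{proof}
Let $Z=P\flat P\subset F(x,z)$, and suppose $Z=\langle z\rangle$. Then $A=R$, and (\ref{coh}) gives $P\flat F(Y)=F(Y)$. If $F(Y)$ is abelian, it is a trivial $P$-module and $P+F(Y)=P\times F(Y)$. By induction all finitely generated free algebras are abelian, which is excluded.

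So $Z\neq\langle z\rangle$. Hence $F(x,z)$ is not abelian, and an abelian free algebra has at most one generator. By (NS), each non-zero left ideal of $R$ is isomorphic to $R$. In particular $R$ is left noetherian, so surjective endomorphisms of $P$ are injective. Since $\langle w\rangle$ is free and abelian, $P\to\langle w\rangle$ is bijective; for $F=P$ this says that $R$ is a domain. Finally, if $I=0$, the free algebra $Z$ has abelianization $R$, so it has one generator, and $Z=Z^{\ab}=\langle z\rangle$.
\end{proof}

The next lemma is a non-linear form of an observation of Umirbaev \cite{Um}.

\begin{lemma}\label{pbw}
If $C$ is a subalgebra of $B$, then $U(B)$ is a projective left $U(C)$-module. In particular $U(B)$ is a free left $R$-module.
\end{lemma}
\begin{proof}
Write $B=F/N$ and $C=F'/N$ with $F$ free, and let $Z=F\flat P$. The subalgebra $Z\rtimes F'$ of $F+P$ is free; let $q$ and $s$ be its projection and section. Given a surjection $M\to M'$ of $F'$-modules, a morphism of split extensions $Z\rtimes F'\to M'\rtimes F'$ lifts to a morphism $f:Z\rtimes F'\to M\rtimes F'$ over $F'$. Then $f-fsq$ is a lifting which also preserves the sections. So $Z^{\ab}=U(F)$ is projective over $U(F')$. By Lemma \ref{prod}, $U(B)=U(C)\otimes_{U(F')}U(F)$.
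\end{proof}

\subsection{Normalizers and representability}

In $\V$, the \emph{normalizer} \cite{BG} of a subalgebra $S$ of $E$ is the largest subalgebra of $E$ in which $S$ is an ideal. The variety is \emph{action representable} when, for each $M$, the functor sending $B$ to the set of isomorphism classes of split extensions of $B$ with kernel $M$ is representable. It has \emph{representable representations} \cite{GTVV} when this holds for abelian $M$. These hypotheses will be used only through the following two conditions:
\begin{itemize}
\item[(G)] the ring $U(B_1+B_2)$ is generated by $U(B_1)$ and $U(B_2)$;
\item[(Q)] the left $R$-module $Q$ is free and non-zero.
\end{itemize}
Co-operations on rings, as they occur in the next proof, are the subject of \cite{BH}.

\begin{prop}\label{GQ}
If $\V$ has normalizers, then {\rm(G)} holds. If $\V$ has representable representations, then {\rm(G)} and {\rm(Q)} hold.
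\end{prop}
\begin{proof}
Let $B=B_1+B_2$, and let $S$ be the subring of $U(B)$ generated by the $U(B_i)$. It is an ideal of both subalgebras $S\rtimes B_i$ of $U(B)\rtimes B$. So its normalizer, if it exists, contains $B$. For $t\in B\flat P$ the element $t(1)$ is then congruent to $t(0)=0$ modulo $S$, whence $U(B)=S$.

Suppose now that representations are representable, and let $S$ be the coproduct of the $U(B_i)$ among rings under $R$. Restriction along $S\to U(B)$ is a bijection between the module structures on any given abelian group. So $S$-linear automorphisms are $U(B)$-linear. The same follows for any $S$-linear map $f:M\to N$ by considering the automorphism $(m,n)\mapsto(m,n+f(m))$ of $M\oplus N$. Hence $S\cong U(B)$, and (G) holds.

Consequently, for any ring $S$ under $R$, the morphisms $A\to S$ under $R$ form an algebra of $\V$, naturally in $S$. A term $w$ sends $f_1,\dots,f_r$ to $(f_1,\dots,f_r)\circ U(w)$, and the zero is $\varepsilon$. Take for $S$ the square-zero extension $A\oplus I$, where $A$ acts on $I$ by multiplication on the left and through $\varepsilon$ on the right. Consider the morphisms
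\[ f(a)=(a,a-\varepsilon(a)),\qquad f'(a)=(a,0). \]
If $w$ is a binary term with $w(x,x)=0$, then $w(f,f')=(\varepsilon,\eta_w)$, where $\eta_w$ kills $R+I^2$ and so is an $R$-bimodule map $Q\to I$. The projection $S\to R\oplus Q$ takes $f'$ to the zero. As $d(x,0)=x$, it follows that $\eta_d$ is a section of $I\to Q$. Thus $Q$ is a direct summand of $A$, and is free. Finally $f=\theta(\alpha(f,f'),f')$ takes its values in the subring generated by $A$ and the $\eta_{\alpha_i}(Q)$. So $Q=0$ would give $I=0$, contrary to Lemma \ref{pid}.
\end{proof}

\section{The tensor product of modules}

We now assume (G). Our aim is a symmetric tensor product of $B$-modules and, under (Q), a commutative ring over which it becomes the usual one.

\subsection{Commutators}

By (G), the ring $U(B)$ is generated over $R$ by the $a(b)$, with $b$ in any generating set of $B$. So $Q(F(X))$ is spanned by $X$ copies of $Q$, and the retractions $F(X)\to P$ show that their sum is direct. Hence, for $a\in I$, the class of $a(w)$ depends only on the class of $w$ in $F(X)^{\ab}$. The dependence is additive, since $a(\sigma(x,y))\equiv a(x)+a(y)$. With Lemma \ref{prod} we obtain, for every $B$,
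\begin{equation}\label{QB}
Q\otimes_R B^{\ab}\cong Q(B),\qquad a\otimes b\mapsto a(b).
\end{equation}
Here $R$ acts on $Q$ by $a\circ r=a(rx)$, an action which commutes with the bimodule structure of $Q$.

A \emph{commutator term} is a term $c(x,z)$ with $c(x,0)=c(0,z)=0$, that is, an element of $P\flat P$ whose class lies in $I$.

\begin{lemma}\label{comm}
Suppose that $[Y,Y]$ is central in $Y$. For each commutator term $c$, the element $c(v,w)$ is a biadditive function of the classes of $v,w$ in $Y^{\ab}$, and
\[ c(v,w)=-c(w,v),\qquad c(rv,w)=c(v,rw)\quad(r\in R). \]
These elements, for all $c$, generate $[Y,Y]$.
\end{lemma}
\begin{proof}
The join $N=[Y,Y]\vee\langle w\rangle$ is an ideal, and it is abelian, being a quotient of $[Y,Y]\times\langle w\rangle$. In the $Y$-module $N$ we have $c(v,w)=a(v)w$, where $a$ is the class of $c$. Now $I(Y)N\subset[Y,Y]$, so $I(Y)^2N=0$, and (\ref{QB}) gives additivity in $v$. Additivity in $w$ follows by exchanging the variables of $c$. By (C) we have $c(rv,v)=0$, so $c(rv,w)=-c(rw,v)$, which yields both identities.

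Modulo the central ideal generated by all the $c(v,w)$, each such $N$ becomes a trivial module. Then every cyclic subalgebra is central, and the algebra is abelian.
\end{proof}

\subsection{Construction and symmetry}

Let $M$ be a $B$-module, $E=M\rtimes B$, and $\fa$ the kernel of $U(E)\to U(B)$. By Lemma \ref{prod}, $\fa=I(M)U(E)=I(M)U(B)$, whence $\fa^2=I(M)^2U(E)$. Since $U(E)$ is flat over $U(M)$, multiplication gives $Q(M)\otimes_RU(B)\cong\fa/\fa^2$.

\begin{defi}
For $B$-modules $M$ and $N$, let $M\boxtimes N$ be the $B$-module
\[ \fa/\fa^2\otimes_{U(B)}N=(Q\otimes_RM)\otimes_RN, \]
and let $\Lambda(M,N)$ be the $E$-module $U(E)/\fa^2\otimes_{U(B)}N=N\oplus(M\boxtimes N)$.
\end{defi}

In $\Lambda(M,N)$, the element $a(m)$, for $a\in I$ and $m\in M$, sends $n$ to $a\otimes m\otimes n$ and kills $M\boxtimes N$. Both constructions are functorial in $M$ and $N$ and commute with restriction along any $B'\to B$. In particular the product of two trivial modules is trivial.

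Put $D(M,N)=\Lambda(M,N)\rtimes E$. Its quotient by $M\boxtimes N$ is $(M\times N)\rtimes B$. The ideal $M\boxtimes N$ is central in $\Lambda(M,N)\rtimes M$ by (G), since $\Lambda(M,N)$ and $M$ act trivially on it. A commutator term of class $a$ takes the value $a\otimes m\otimes n$ at $(m,n)$. So Lemma \ref{comm}, applied to $M=N=R$, gives
\begin{equation}\label{two}
a\circ r=ar\quad\text{in }Q.
\end{equation}

We call \emph{Heisenberg algebra} of $\V$ the largest quotient $Y$ of $F(x,z)$ in which $[Y,Y]$ is central.

\begin{lemma}\label{heis}
If $Y$ is the Heisenberg algebra, then $[Y,Y]\cong Q$.
\end{lemma}
\begin{proof}
By Lemma \ref{comm} and its proof, $a\mapsto a(x)z$ is a linear surjection $Q\to[Y,Y]$. With $B=0$, the morphism $Y\to D(R,R)$ sending $x$ and $z$ to the generators of the two copies of $R$ provides a left inverse.
\end{proof}

\begin{prop}\label{sym}
The map $a\otimes m\otimes n\mapsto a\otimes n\otimes m$ is an isomorphism of $B$-modules $M\boxtimes N\cong N\boxtimes M$. If $m$ generates the $B$-module $M$, then $Q\otimes m\otimes 1$ generates the $B$-module $M\boxtimes R$.
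\end{prop}
\begin{proof}
The map is well defined by (\ref{two}). Let $D$ be the pullback of $D(M,N)$ and $D(N,M)$ over $(M\times N)\rtimes B$, and $Y$ the kernel of $D\to B$. Then $Y$ is a central extension of $M\times N$ by $(M\boxtimes N)\times(N\boxtimes M)$, containing diagonal copies of $M$ and $N$. By Lemma \ref{comm}, $[Y,Y]$ is generated by the elements
\[ c(m,n)=(a\otimes m\otimes n,\,-a\otimes n\otimes m). \]
So it is the graph of the opposite of our map. Being an ideal of $D$, it is a $B$-submodule.

If $m$ generates $M$, then $E$ is generated by $B$ and $m$. By (G) the $U(B)$-bimodule $\fa/\fa^2$ is generated by the $a(m)$, which gives the second claim.
\end{proof}

Let $L$ be the $P$-module $A/I^2=R\oplus Q$, and let $x,y$ be the generators of $P\times P$.

\begin{lemma}\label{first}
For $b,c\in Q$ we have $c(x)(b\otimes1\otimes1)=c\otimes1\otimes b$ in $R\boxtimes L$, and $c(x)b(y)\equiv c(y)b(x)$ modulo $I(P\times P)^3$.
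\end{lemma}
\begin{proof}
The module $R\boxtimes L$ is an extension of the trivial module $Q$ by the trivial module $R\boxtimes Q=Q\otimes_RQ$. So $\rho(c\otimes b)=c(x)(b\otimes1\otimes1)$ defines an endomorphism $\rho$ of $Q\otimes_RQ$. It is surjective by Proposition \ref{sym}.

Lift $b,c$ to $I$. By Lemma \ref{prod}, and because $c(x)b(y)$ vanishes when $x$ or $y$ is sent to $0$, we can write
\[ c(x)b(y)=\textstyle\sum c_i(y)b_i(x)\qquad(b_i,c_i\in I) \]
in $U(P\times P)$. Applying both sides to $1\in L\subset\Lambda(R,L)$, with $y$ the generator of $R$, gives $\rho(c\otimes b)=\sum c_i\otimes b_i$. The addition $P\times P\to P$ gives $cb=\sum c_ib_i$ in $A$.

Evaluate this last equation at $\sigma(x,y')\in L\rtimes P$, where $y'=1\in L$, and apply it to $1\in R\subset\Lambda(L,R)$. The cube of the augmentation ideal kills this module, so $cb$ yields
\[ (c(x)+c(y'))(b(x)+b(y'))\cdot1=c(x)(b\otimes1\otimes1). \]
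By symmetry this is $\rho(c\otimes b)$, and the same holds for each $c_ib_i$. Hence $\rho=\rho^2$, so $\rho$ is the identity. Both claims follow.
\end{proof}

\subsection{The ground ring}

From here on we also assume (Q).

\begin{prop}\label{rank}
The module $Q$ has a basis consisting of one element $e$. The formula $er=\varphi(r)e$ defines an idempotent ring endomorphism $\varphi$ of $R$ whose image is commutative.
\end{prop}
\begin{proof}
Let $P\times P$ act on $L\boxtimes L$, with $x$ acting on the first factor and $y$ on the second. By Lemma \ref{first}, symmetry and functoriality, we have for $a,b,c\in Q$
\[ c(x)b(y)(a\otimes1\otimes1)=c\otimes b\otimes a,\qquad c(y)b(x)(a\otimes1\otimes1)=c\otimes a\otimes b. \]
These are equal, since $I(P\times P)^3$ kills $L\boxtimes L$. But $Q\boxtimes Q$ is a direct sum of copies of $Q$ indexed by the ordered pairs of basis elements of $Q$. So there is only one basis element.

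The two right actions on $Q$ commute, and they coincide by (\ref{two}), so $\varphi(R)$ is commutative. Applying $e(x)$ to $er\otimes1\otimes1=e\otimes r\otimes1$ in $R\boxtimes L$ gives $e\otimes er=er\otimes e$ in $Q\otimes_RQ$. This says that $\varphi^2(r)=\varphi(r)$.
\end{proof}

Thus $R=K\oplus J$, where $K=\varphi(R)$ is a commutative domain and $J=\ker\varphi$. For an $R$-module $M$ put $\bar M=M/JM$. Then
\[ M\boxtimes N=R\otimes_K\bar M\otimes_K\bar N. \]
Write $TM=M\boxtimes R=R\otimes_K\bar M$. Let $j:\bar M\to TM$ send $\bar m$ to $e\otimes m\otimes1$, and let $\pi:TM\to\bar M$ be the $R$-linear map with $\pi j=1$. It identifies $\overline{TM}$ with $\bar M$.

\begin{prop}\label{unit}
For every $B$-module $M$, the subgroup $JM$ is a submodule, the action of $U(B)$ on $\bar M$ is $K$-linear, and $\pi$ is a map of $B$-modules.
\end{prop}
\begin{proof}
Let $P\times B=R\rtimes B$ act on $M\boxtimes L$, with $B$ acting on $M$ and $P$ on $L$. As a $B$-module this is $TM\oplus(M\boxtimes Q)$, and $M\boxtimes Q\cong TM$ by means of $e$. The kernel of $U(P\times B)\to U(B)$ maps the first summand into the second, and kills the second. Its action is therefore a map of $B$-modules
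\[ \kappa:TTM\cong R\boxtimes TM\longrightarrow M\boxtimes Q\cong TM. \]
By Lemma \ref{first}, $e(x)(re\otimes m\otimes1)=e\otimes m\otimes re$. This means that $\kappa j(\bar\xi)=j\pi(\xi)$ for $\xi\in TM$.

Take $M=U(B)$, and let $\lambda:M\to TM$ be the module map $u\mapsto u\,j(\bar1)$. The endomorphism $\kappa\circ T\lambda$ of $TM$ sends $j(\bar u)$ to $j\pi\lambda(u)$. It fixes $j(\bar1)$, which is a generator by Proposition \ref{sym}, so it is the identity. Thus $\pi\lambda(u)=\bar u$. By naturality,
\[ \pi(u\,j(\bar m))=\overline{um} \]
in every module $M$. This shows that $JM$ is a submodule and, since $j(\bar M)$ generates $TM$, that $\pi$ is $U(B)$-linear. Finally, right multiplication on $R$ by an element of $K$ induces an endomorphism of the $B$-module $M\boxtimes R$, which becomes multiplication by that element on $\bar M$.
\end{proof}

\section{The algebraic group of the variety}

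In this section we attach an algebraic group to $\V$, and use it to represent the terms of $\V$ by group words or by Lie polynomials.

\subsection{Hopf algebras}

By Proposition \ref{unit}, $H(B)=U(B)/JU(B)$ is a $K$-algebra.

\begin{prop}\label{hopf}
The algebra $H(B_1\times B_2)$ is the tensor product $H(B_1)\otimes_KH(B_2)$.
\end{prop}
\begin{proof}
It acts on $\overline{U(B_1)\boxtimes U(B_2)}=H(B_1)\otimes_KH(B_2)$. Each element of $U(B_2)$ gives a map of trivial $B_1$-modules $R\to U(B_2)$. So, by Proposition \ref{unit}, $H(B_1)$ acts by left multiplication on the first factor. Symmetrically, $H(B_2)$ acts on the second. By Lemma \ref{prod}, $H(B_1\times B_2)$ is spanned by the products $u_1u_2$ with $u_i\in H(B_i)$. These act as $u_1\otimes u_2$, and the claim follows.
\end{proof}

The diagonal of $B$ thus makes $H(B)$ a cocommutative bialgebra, naturally in $B$. When $B$ is abelian, its addition and its inversion show that $H(B)$ is a commutative Hopf algebra.

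Let $k$ be an algebraic closure of the field of fractions of $K$. Put $H_k(B)=k\otimes_KH(B)$, with augmentation ideal $\fm(B)$, and $\fm=\fm(P)$. By Lemma \ref{pbw}, $H(B)$ embeds in $H_k(B)$, and $H_k(B)$ is projective over $H_k(C)$ for each subalgebra $C$ of $B$. We set
\[ G=\operatorname{Spec}H_k(P). \]
This is a commutative affine group scheme over $k$. The substitutions $a\mapsto a(rx)$ give a ring homomorphism $R\to\operatorname{End}(G)$, and by (\ref{two}) the element $r$ acts on $\fm/\fm^2=ke$ as $\varphi(r)$.

For a $B$-module $M$ we shall use the $(M\rtimes B)$-module
\[ W(M)=\overline{\Lambda(M,R)}=K\oplus\bar M. \]
By Proposition \ref{unit}, it has $\bar M$ as a submodule, acted on through $B$. Moreover $I(B)\cdot1=0$, and $e(m)\cdot1=\bar m$ for $m\in M$. This module gives a substitute for the free derivatives of Fox \cite{Fo}.

\begin{lemma}\label{fox}
There is an $H_k(P)$-linear map $\delta:\fm\to H_k(P)$ with $\varepsilon\delta\neq0$ and the following property. For $F=F(X)$, there is an $H_k(F)$-linear map from $\fm(F)$ to the free module with basis $(1_x)_{x\in X}$ which sends $a(x)$ to $\delta(a)(x)\,1_x$.
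\end{lemma}
\begin{proof}
Let $M=H(F)^{(X)}$. Restrict $W(M)$ along the section $F\to M\rtimes F$ given by $x\mapsto\sigma(1_x,x)$, and take the map $u\mapsto u\cdot1$, extended to $k$. For $F=P$ this defines $\delta$, and the formula follows by naturality. By (\ref{QB}), $e(\sigma(1_x,x))\equiv e(1_x)+e(x)$ modulo the square of the augmentation ideal. Passing to the quotient $W(K)$ of $W(H(P))$, we get $\varepsilon\delta(e)=1$.
\end{proof}

\begin{prop}
The group $G$ is smooth, of finite type and of dimension one.
\end{prop}
\begin{proof}
Choose $u\in\fm$ such that $v=\delta(u)$ has $\varepsilon(v)=1$. For $a\in\fm$ we have $av=\delta(au)=u\delta(a)$, so $\fm$ is generated by $u$ and $1-v$. A finitely generated Hopf subalgebra containing these two elements defines a quotient of $G$ with trivial kernel. Hence $G$ is of finite type \cite[Chapters 3 and 15]{Wa}. In the local ring at the identity, $v$ is invertible. So $u$ generates the maximal ideal, and it is not a zero divisor there, because $au=0$ implies $av=0$. This local ring is a discrete valuation ring.
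\end{proof}

\subsection{Connectedness}

We shall twice use the following consequence of \cite[5.3.3 and 5.5.3]{Mo}:
\begin{itemize}
\item[$(*)$] if a bialgebra over a field of characteristic $p$ is generated by a restricted Lie algebra of primitive elements, then it has no other primitive elements.
\end{itemize}

\begin{prop}\label{conn}
The group $G$ is isomorphic to $\mathbb G_m$ or to $\mathbb G_a$.
\end{prop}
\begin{proof}
It suffices to show that $G$ is connected. Suppose that a free $R$-module $M$ is a subalgebra of $B$. Then $H_k(M)$ is a tensor product of copies of $H_k(P)$ indexed by a basis. By projectivity, the augmentation of $H_k(B)$ lifts to an $H_k(M)$-linear map $H_k(B)\to H_k(M)$. The image $v$ of $1$ has $\varepsilon(v)=1$, involves only finitely many factors, and annihilates the kernel of $H_k(M)\to H_k(B)$. Therefore:
\begin{itemize}
\item[$(**)$] this kernel lies in every power of $\fm(M)$, and meets trivially the tensor product of all but finitely many of the factors.
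\end{itemize}

In characteristic $0$, apply $(**)$ to multiplication by $n\geq1$ on $R^{(\mathbb N)}$. It shows that $n$ acts injectively on $H_k(P)$, hence surjectively on $G$. The finite group of components of $G$ is then divisible, so trivial.

In characteristic $p$, the group $G$ is killed by $p$, so $G\cong\mathbb G_a\times(\mathbb Z/p)^l$. Thus $H_k(P)$ is generated by primitive elements $t,s_1,\dots,s_l$, with $t\notin\fm^2$ and $s_i^p=s_i$. Let $\fs$ be the span of the $s_i$, and $\fg$ the restricted Lie algebra generated by $t$ and $\fs$. The algebra $E=A\rtimes P$ is generated by $x\in P$ and $z=1\in A$. Let $H'$ be the image of the commutative algebra $H_k(A)$ in $H_k(E)$, with augmentation ideal $\fm'$. Let $\fn$ be the space of primitive elements killed by the projection $q:H_k(E)\to H_k(P)$.

With $S$ the antipode of $H_k(P)$, the map $h\mapsto\sum h_{(1)}S(qh_{(2)})$ fixes $\fn$ and sends $H_k(E)=H'H_k(P)$ into $H'$. So $\fn\subset H'$ is an abelian ideal of the Lie algebra of primitive elements, and the $p$-th powers of its elements commute with $\fg(x)$. Let $N=\ad(H_k(P))\,t(z)\subset\fn$, and let $N_j$ be the space of $p^j$-th powers of elements of $N$. Then $\fg(x)+\fs(z)+\sum_{j\geq0}N_j$ is a restricted Lie algebra, which generates $H_k(E)$ by (G). By $(*)$,
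\[ \fn=\fs(z)+\textstyle\sum_{j\geq0}N_j. \]

On $k\otimes W(A)=k\oplus H_k(P)$, the ideal $\fm'^2$ acts as zero, while $\ad(a)t(z)$ sends $1$ to $\gamma a$ for a fixed scalar $\gamma\neq0$. So $N\cap\fm'^2=0$. By $(**)$, the graded ring associated with $\fm'$ is that of $H_k(A)$, a polynomial ring. Hence no non-zero element of $\sum N_j$ lies in all powers of $\fm'$, and
\[ \fn\cap\textstyle\bigcap_n\fm'^n=\fs(z). \]
The left hand side contains $\fs(b)$ for every $b\in A$. The $R$-module $A$ has infinite rank, since $\dim G=1$. So, by $(**)$, the finite dimensional space $\fs(z)$ contains infinitely many independent copies of $\fs$. Thus $l=0$.
\end{proof}

\subsection{Terms as words and polynomials}

In the \emph{multiplicative case}, $H_k(P)=k[g,g^{-1}]$ with $g$ group-like, and we put $t=g-1$. In the \emph{additive case}, $H_k(P)=k[t]$ with $t$ primitive.

\begin{prop}\label{emb}
Let $F=F(X)$. In the multiplicative case, $H_k(F)$ is the algebra of the free group on the $g(x)$, and $w\mapsto g(w)$ embeds $F$ in this free group. In the additive case, $H_k(F)$ is the free associative algebra on the $t(x)$, and $w\mapsto t(w)$ embeds $F$ in its space of primitive elements.
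\end{prop}
\begin{proof}
Since $t$ generates $\fm$, we have $\varepsilon\delta(t)\neq0$. By Lemma \ref{fox} and induction on $n$, the words of length $n$ in the $t(x)$ are linearly independent modulo $\fm(F)^{n+1}$. With (G), this shows that the completion of $H_k(F)$ is the algebra of non-commutative power series in the $t(x)$. In it the $1+t(x)$ generate a free group, by the theorem of Magnus \cite[Chapter II, \S5]{Bo}. The description of $H_k(F)$ now follows from (G).

If $w\neq0$, then $H_k(w)$ makes $H_k(F)$ a non-zero projective module over the domain $H_k(P)$, by Lemma \ref{pid}; so $t(w)\neq0$. Suppose now that $t(w)=t(w')$. By (G), $t(\alpha_i(w,w'))=t(\alpha_i(w,w))=0$. Hence $\alpha_i(w,w')=0$ for all $i$, and $w=w'$.
\end{proof}

We identify each term with the corresponding word or polynomial in its variables. By functoriality of $H_k$, substitution of terms becomes substitution of words or of polynomials.

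\section{The characterization}

It remains to see that every word, or every Lie polynomial, is a term. Property (\ref{coh}) provides them, by means of a wreath product in the first case and of Lazard elimination in the second.

\subsection{The multiplicative case}

\begin{prop}\label{mult}
In the multiplicative case, $\V$ is the variety of groups.
\end{prop}
\begin{proof}
For $n\in\mathbb Z$ the term $nx$ is the word $x^n$, so it suffices to show that the product is a term. We have $\sigma(y,x)=vx$, where $v$ is a word of total exponent $1$ in the conjugates $x^iyx^{-i}$ with $|i|\leq r$, for some $r$. On commuting elements, $d(u,u')=uu'^{-1}$. Put $n=4r+2$ and
\[ w(x,y,z)=d\bigl(\sigma(\sigma(y,z),x)^n,\,x^n\bigr)\in P\flat F(y,z). \]

Let $\Gamma$ be the free group on $a,b$. We evaluate $w$ in the wreath product $\Gamma^{\mathbb Z}\rtimes\langle x\rangle$, where $(xfx^{-1})(i)=f(i+1)$. Let $y$ take the value $a$ at the integers congruent to $r$ modulo $n$, let $z$ take the value $b$ at those congruent to $3r+1$, and let both take the value $1$ elsewhere. Then $\sigma(y,z)=yz$, and $\sigma(yz,x)=fx$ with $f$ of period $n$. The values $f(0),\dots,f(2r)$ are powers of $a$ with product $a$, and the values $f(2r+1),\dots,f(4r+1)$ are powers of $b$ with product $b$. So $(fx)^n=hx^n$, where $h$ has period $n$ and $h(0)=ab$. As $h$ commutes with $x^n$, the value of $w$ is $h$.

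By (\ref{coh}), $w=w'(w_1,\dots,w_l)$ for some term $w'$ and some $w_i$ lying in $P\flat F(y)$ or in $P\flat F(z)$. The value at $0$ of each $w_i$ is a power of $a$ or of $b$. So $ab$ is a term in $a$ and $b$.
\end{proof}

\subsection{The additive case}

In characteristic $p$, let $k[\Phi]$ be the ring of additive polynomials under composition, $\Phi$ being the $p$-th power. In characteristic $0$, read $k$ for $k[\Phi]$. The primitive elements of $k\langle X\rangle$ are uniquely written as sums $\sum f_b(b)$, where $f_b\in k[\Phi]$ and $b$ runs through a basis of the free Lie algebra over the prime field \cite[Chapter V]{Ja}. In particular $R$ is a subring of $k[\Phi]$, and the coefficient of $\Phi^0$ in $r$ is $\varphi(r)$.

We use Lazard elimination \cite[Chapter II, \S2]{Bo} in the following form. For a word $\mu=x_1\cdots x_l$ in $X$ and $z$ in a further set $Z$ of variables, put $z_\mu=\ad_{x_1}\cdots\ad_{x_l}z$. The $z_\mu$ generate a free associative algebra, which contains the primitive elements vanishing at $Z=0$, and
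\[ k\langle X,Z\rangle=k\langle z_\mu\rangle\otimes k\langle X\rangle. \]
When $X=\{x\}$ we write $z_i=\ad_x^iz$.

Let $Z=\{z\}$, and let $w$ be a primitive element vanishing at $z=0$. Setting all the variables $z_\nu$ other than $z_\mu$ equal to $0$ turns $w$ into $f_\mu(z_\mu)$, with $f_\mu\in k[\Phi]$. Put $\iota(w)=\sum f_\mu\otimes\mu$. This is the abelianization map of the free (restricted) Lie algebra on the $z_\mu$. It is in particular a morphism of $\V$ with abelian codomain, and so induces a ring homomorphism
\[ \iota:U(F(X))\to k[\Phi]\otimes_kk\langle X\rangle, \]
where the product on the right is given by substitution, so that $x\Phi=0$ for $x\in X$. We claim that
\begin{equation}\label{iota}
\iota(a)\equiv\bar a\pmod\Phi\qquad\text{for }a\in A,
\end{equation}
where $\bar a\in H_k(P)=k[x]$. Indeed, let $w\in P\flat P$ represent $a$, and let $F(x,z)$ act on $k\otimes W(A)=k\oplus k[x]$ by sending $z$ to $1\in A$. Then $w$ is sent to $a$, so $w\cdot1=\gamma\bar a$, where $t\equiv\gamma e$ modulo $\fm^2$. On the other hand $z_i\cdot1=\gamma x^i$, and products of two $z_i$ act as zero.

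\begin{lemma}\label{field}
The ring $K$ is a field, and its elements are scalar multiplications in $k[\Phi]$. One can choose $t$ so that $H(P)=K[t]$.
\end{lemma}
\begin{proof}
The coefficient of $x$ in $\iota(a)$, for $a\in I$, depends only on the class of $a$ in $Q$. Let $f\in k[\Phi]$ be its value at $e$; it is non-zero by (\ref{iota}). Let $c\in K$ be non-zero, and write $\hat c$ for the corresponding element of $k[\Phi]$. From $ec=ce$ we get $fc=\hat cf$. So $\hat c$ has degree $0$ in $\Phi$, and $\hat c=c$.

For $B=R/Rc$, Lemma \ref{prod} gives $H_k(B)=k[t]/(ct)=k$. So $H(B)=K$, and by (\ref{QB}) we have $K/cK=\overline{Q(B)}=0$. Thus $K$ is a field.

If $K$ is finite, it is perfect, and $\mathbb G_a$ has no non-trivial form over it. If $K$ is infinite, the primitive elements $a$ of $H_k(P)$ such that $a(cx)=ca$ for all $c\in K$ form the line $kt$. These are linear equations defined over $K$, so this line contains a non-zero element of $H(P)$.
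\end{proof}

We fix such a $t$. All terms then have their coefficients in $K$.

\begin{lemma}\label{tau}
There is $\tau\in I$ with $\iota(\tau)=x$, and $\iota(U(F(X)))=R\otimes_KK\langle X\rangle$.
\end{lemma}
\begin{proof}
By (G), it suffices to find $\tau\in I$ with $\iota(\tau)=x$ whose powers span $A$ over $R$. In characteristic $0$ we have $J=0$ and $A=K[x]$, so (\ref{iota}) applies. Suppose that the characteristic is $p$.

The map $\lambda:A\to TA=R\otimes_KK[x]$ in the proof of Proposition \ref{unit} is a surjection of free $R$-modules which is bijective modulo $J$. Its kernel is a free direct summand which vanishes modulo $J$, so $\lambda$ is bijective. Let $\tau=\lambda^{-1}j(x)$; then $\tau\in I$ and $\bar\tau=x$. Applying $T$ to right multiplication by $\tau^n$ gives $\tau j(x^n)=j(x^{n+1})$. So $\lambda(\tau^n)=j(x^n)$, and the $\tau^n$ form a basis of $A$.

Regard the values of $\iota$ as polynomials in a central variable $x$ over $K[\Phi]$. By (\ref{iota}), $\iota(\tau)=ux$ with $u\equiv1$ modulo $\Phi$, and therefore $\iota(\tau^n)=ux^n$ for $n\geq1$. By Lemma \ref{prod} and (G), $K\langle x,z\rangle$ is the product of the subalgebra generated by $P\flat P$ and of $K[x]$. So $P\flat P$ generates $K\langle z_0,z_1,\dots\rangle$ and, by $(*)$, the restricted Lie algebra it generates contains $z_1$. Hence $x$ is a left $K[\Phi]$-linear combination of the $ux^n$. Comparing degrees gives $u\in K$, so $u=1$.
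\end{proof}

Let $\beta(x,z)\in P\flat P$ represent $\tau$. Then
\[ \beta=z_1+b(z_0,\dots,z_n), \]
where each monomial of $b$ involves at least two distinct variables $z_i$.

\begin{lemma}\label{lin}
Let $v\in F(X\sqcup Y)$ vanish at $Y=0$, and let $v_i$ be its homogeneous part of degree $i$ in $Y$. Then $v_1$ is a term.
\end{lemma}
\begin{proof}
Take a new variable $x$, and consider the free associative algebra on the $s_i=\ad_x^is$, for $s\in X\sqcup Y$. Let $h$ be the algebra map from it to $K\langle X,Y\rangle$ which sends $s_0$ to $s$ for $s\in X$, $s_1$ to $s$ for $s\in Y$, and the other generators to $0$. By Lemma \ref{tau}, $h$ maps $P\flat F(s)$ into $Rs=F(s)$. So, by (\ref{coh}), it maps $P\flat F(X\sqcup Y)$ into $F(X\sqcup Y)$. The Leibniz rule gives $h(\ad_x^iv)=i!\,v_i$. Therefore
\[ v'=h(\beta(x,v))=v_1+b(0,v_1,2!\,v_2,\dots,n!\,v_n) \]
is a term. If $v-v_1$ has order at least $l\geq2$ in $Y$, then $v'-v_1$ has order at least $l+1$. If moreover $l>n$, then $v'=v_1$. So finitely many iterations of $v\mapsto v'$ produce $v_1$.
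\end{proof}

\begin{prop}\label{add}
In the additive case, $\V$ is the variety of Lie algebras over $K$ or the variety of restricted Lie algebras over $K$.
\end{prop}
\begin{proof}
Lemma \ref{lin}, applied to $\sigma(x,y)$ with $Y=\{x,y\}$ and to $\beta(x,z)$ with $Y=\{z\}$, shows that the sum and the bracket are terms. So are the scalar multiplications, and hence all Lie polynomials over $K$. Suppose that there is another term $w=\sum f_b(b)$. Then the characteristic is $p$, and the largest degree $n$ in $\Phi$ of the $f_b$ is positive. We must show that $\Phi\in R$.

For a variable $x$ of $w$, let $D_xw=w(\dots,x+z,\dots)-w$. This is a term, so the coefficients of $\iota(D_xw)$ lie in $R$ by Lemma \ref{tau}. For a Lie polynomial $b$ over $\mathbb F_p$, the elements $\partial_xb=\iota(D_xb)$ lie in $\mathbb F_p\langle X\rangle$ and satisfy $b=\sum_x(\partial_xb)x$. Jacobson's formula says that $(u+m)^p\equiv u^p+m^p+\ad_u^{p-1}m$ modulo Lie monomials of degree at least $2$ in $m$. By induction it gives
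\[ \iota(D_xb^{p^l})=\sum_{i=0}^l\Phi^{l-i}\otimes b^{p^i-1}\partial_xb. \]
So, for some $x$, a coefficient of $\iota(D_xw)$ has degree exactly $n$. Thus $R$ contains an element $r=\sum_{l\leq n}c_l\Phi^l$ with $c_n\neq0$. Now apply the formula to the term $rx$. The coefficient of $x^{p^{n-1}-1}$ is $c_n\Phi+c_{n-1}$, whence $\Phi\in R$.
\end{proof}

\subsection{The main theorem}\label{last}

We now drop the standing assumptions.

\begin{theo}\label{main}
Let $\V$ be a non-additive semi-abelian variety. The following conditions are equivalent:
\begin{enumerate}[(a)]
\item $\V$ is term equivalent to the variety of groups, of Lie algebras over a field, or of restricted Lie algebras over a field of positive characteristic;
\item $\V$ is algebraically coherent, satisfies {\rm(NS)} and {\rm(C)}, and is action representable;
\item $\V$ is algebraically coherent, satisfies {\rm(NS)} and {\rm(C)}, and has representable representations;
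\item $\V$ is algebraically coherent, satisfies {\rm(NS)} and {\rm(C)}, has normalizers, and the derived subalgebra of its Heisenberg algebra is a non-zero free module.
\end{enumerate}
\end{theo}
\begin{proof}
$(a)\Rightarrow(b)$ is classical. Condition (C) is clear, and (NS) is the theorem of Nielsen and Schreier, of Shirshov and Witt \cite{Sh,Wi}, or of Witt \cite{Wi,BKS}. The actions on $M$ are classified by its automorphisms, by its derivations, or by those derivations of its restricted enveloping algebra which preserve $M$. An automorphism or a derivation which preserves two subalgebras preserves their join, whence algebraic coherence.

$(b)\Rightarrow(c)$ is trivial.

$(a)\Rightarrow(d)$. The three varieties have the usual normalizers. Since $(c)$ holds, the last condition follows from Proposition \ref{GQ} and Lemma \ref{heis}.

Finally, each of $(c)$ and $(d)$ implies (G) and (Q), by Proposition \ref{GQ} and Lemma \ref{heis}. Propositions \ref{conn}, \ref{mult} and \ref{add} then give $(a)$.
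\end{proof}

\begin{coro}\label{cat}
Let $\mathbb C$ be a cocomplete, non-additive, algebraically coherent and action representable semi-abelian category. Suppose that it has a finitely presentable, regular projective regular generator $P$ which is an abelian object, and that every subobject of a copower of $P$ is a copower of $P$. If $\operatorname{End}(P)\cong\mathbb Z$, then $\mathbb C$ is equivalent to $Gp$. If $\operatorname{End}(P)$ is a field, then $\mathbb C$ is equivalent to the category of Lie algebras over it. In all other cases, $\mathbb C$ is equivalent to the category of restricted Lie algebras over a field.
\end{coro}
\begin{proof}
By Lawvere's characterization of varieties \cite[Chapter 3]{AR}, $\mathbb C$ is equivalent to a variety whose free algebras are the copowers of $P$. Theorem \ref{main} applies, and in its three cases $R$ is respectively $\mathbb Z$, $K$ and $K[\Phi]$.
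\end{proof}

\begin{rem}\normalfont
Neither condition on free algebras can be omitted. Lie algebras over $\mathbb Z$ satisfy all of $(b)$ except (NS).

For (C), let $\Gamma$ be the multiplicative group of positive rationals. Consider the Lie algebras $M=\bigoplus_{q\in\Gamma}M_q$ over a field, with $[M_q,M_{q'}]\subset M_{q+q'}$, on which $\Gamma$ acts by automorphisms so that $\gamma M_q=M_{\gamma q}$. With $M_1$ as underlying set, they form an algebraically coherent semi-abelian variety. The actions on $M$ are classified by the sum of its spaces of homogeneous derivations of positive degree. The free algebra on $X$ is the free Lie algebra on $\Gamma\times X$, so (C) fails. But (NS) holds, because Shirshov's choice of free generators for a subalgebra \cite{Sh} can be made in $M_1$ and transported by $\Gamma$.

We do not know whether algebraic coherence follows from the other conditions in $(b)$.
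\end{rem}

\noindent MSC: 18E13; 18C05; 08B20; 17B01; 17B50; 16T05

\noindent Keywords: Semi-abelian variety; Action representability; Normalizer; Algebraic coherence; Nielsen--Schreier property; Restricted Lie algebra; Hopf algebra

\end{document}
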